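\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{\bf Real-Time Holographic Confinement\\ in Cosmological Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when strongly coupled ${\cal N}=4$ SYM theory with a gluon condensate and dark radiation confines in a Friedmann-Robertson-Walker universe, without the adiabatic approximation of earlier work. The dilaton is obtained exactly for any scale factor and any time dependence of the condensate, and the strings obey their full equations of motion. The periodic (de)confinement transition reported for negative cosmological constant turns out to be an artefact of the approximation. For a constant condensate $Q$, other transitions take its place. A flat universe with equation of state $-1\le w\le1$, $w\neq0$, supports confining flux tubes if and only if $-13/15\le w<0$. Matter domination is marginal, with threshold $QH^8=96(\pi T)^{12}$, where $H$ is the Hubble rate and $T$ the temperature. In a linearly expanding universe every flux tube confines if $H>\pi T$. For $H<\pi T$, the flat and Milne universes pass from deconfinement to confinement as they expand.
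\end{abstract}

\tableofcontents

\section{Introduction}

A gluon condensate makes the holographic Wilson loop \cite{WL} of ${\cal N}=4$ SYM theory obey an area law in flat space \cite{LT}, while a temperature screens it \cite{screen}. In an expanding universe both effects compete with the expansion.

Erdmenger, Ghoroku and Meyer \cite{EGM} studied this competition for a Friedmann-Robertson-Walker (FRW) boundary with scale factor $a(t)$, spatial curvature $k$, cosmological constant $\lambda$ and dark radiation constant $C$. In units of the AdS radius, they found confinement for
\beq\label{old}
\lambda\le-2\sqrt C/a^2(t)\,.
\eeq
This predicts periodic transitions in the oscillating universe with $\lambda<0$ and $0<C<1/4$. Together with Papadimitriou \cite{EGMP}, they later mapped the metric explicitly to a static black hole and used the dilaton which is static there. This gave a different classification, with a transition in closed de Sitter space, and they asked for models with a transition at $k=0$. General scale factors with constant dilaton were treated in \cite{GN,GMT}.

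In all these papers the metric is frozen at one instant, and the string is placed in the resulting snapshot. Such a string does not in general solve the Nambu-Goto equations. In \cite{EGM} the time derivatives in the dilaton equation are dropped as well.

Here we remove both approximations. If the condensate vanishes or dilutes as $a^{-4}$, we find the exact quark-antiquark potential for every $a(t)$. It shows none of the transitions of \cite{EGM,EGMP,GN,GMT}. Our main result concerns a constant condensate $Q>0$, as in \cite{EGM}, for which the background is time-dependent in every frame. We classify the late-time behaviour of long flux tubes as follows.
\begin{enumerate}
\item In the oscillating universe every flux tube falls through the horizon, for all $C$ and $Q$.
\item For linear expansion every flux tube confines if $H>\pi T$. In the Milne universe this means $C<(3+2\sqrt3)/4$, whereas \eqref{old} allows only $C=0$. For larger $C$, tubes released early lose their tension, but confining tubes can be released at late times.
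\item For decelerated flat expansion, confining tubes exist for $w<0$ and do not exist for $0<w\le1$. At $w=0$ there is a sharp threshold at $QH^8=96(\pi T)^{12}$.
\item For accelerated flat expansion, confining tubes exist exactly for $w\ge-13/15$. For $-1\le w<-13/15$ the tension of every tube decays as $a^{(13+15w)/4}$.
\end{enumerate}
Here $w$ is the equation of state of the fluid that would drive the expansion.\footnote{The parameter $w$ of \cite{GMT} refers instead to the stress tensor of the gauge theory.}

Our methods have several precedents. Conformal maps were applied to Wilson loops on curved spaces in \cite{HMR}. A long straight string falling in a static black hole was studied in \cite{IK}, and strings at fixed proper separation in de Sitter space in \cite{CG}. Our formula for the dilaton is a homogeneous version of bulk reconstruction from spacelike separated boundary data \cite{HKLL}. Positive kernels of this kind are known for singular Sturm-Liouville operators \cite{CT}, and we derive the properties that we need.

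Section~\ref{bg} gives the background and the exact dilaton. Section~\ref{wl} treats the diluting condensate and defines the real-time string tension. The classification is derived in section~\ref{main} and discussed in section~\ref{sum}. Throughout, $c$ denotes positive constants which may change from line to line, and $\asymp$ means equality up to such constants.

\section{The Background Geometry}\label{bg}

\subsection{Metric with Dark Radiation}

With the ansatz of \cite{LT} for the Wick-rotated axion, type IIB supergravity reduces in five dimensions to
\beq\label{eom}
R_{MN}=-4g_{MN}\,,\qquad \nabla^2e^\Phi=0\,.
\eeq
The string frame metric is $e^{\Phi/2}g_{MN}$. For any $a(t)$, the solution with FRW boundary is locally the black hole \cite{AST,EGMP}
\beq\label{bh}
ds^2=-f\,d\eta^2+\frac{dr^2}{f}+r^2d\Omega_k^2\,,\qquad f=r^2+k-\frac{C}{r^2}\,.
\eeq
On the boundary $\eta$ is conformal time, $dt=a\,d\eta$. The radial coordinate of \cite{EGM}, which we call $\varrho$, satisfies $r=a\varrho+O(1/\varrho)$.

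We assume a nondegenerate horizon $r_h$. This means $C>0$ for $k=0,1$ and $C>-1/4$ for $k=-1$. The surface gravity and the temperature of the radiation are
\beq
\kappa=2r_h+\frac{k}{r_h}\,,\qquad T=\frac{\kappa}{2\pi a}\,.
\eeq
For $k=0$ this gives $C=(\pi Ta)^4$. We shall use
\beq
x=\int_r^\infty\frac{dr}{f}\,,\qquad u=\eta+x\,,\qquad v=\eta-x\,,\qquad D=r^2f\,.
\eeq
The boundary is at $x=0$, where $r=1/x+O(x)$. A radial light signal from $(\eta,x)$ reaches it at conformal time $u$. The future horizon is $u\to\infty$ at finite $v$. Moreover
\beq\label{Dx}
-\tfrac12\,\partial_x\ln D=2r+k/r\,.
\eeq
This is bounded below by a positive constant and tends to $\kappa$ at the horizon, where $D\asymp e^{-2\kappa x}$.

\subsection{Exact Dilaton Solution}\label{dil}

The condensate $Q(t)$ is defined by $e^\Phi=1+Q/\varrho^4+\cdots$. With $e^\Phi=1+g$, eq.~\eqref{eom} becomes
\beq\label{wave}
g_{\eta\eta}=r^{-3}\partial_x(r^3g_x)\,,\qquad g\simeq q(\eta)\,x^4\quad(x\to0)\,,\qquad q=a^4Q\,.
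\eeq
We now show that for any smooth $q$ the solution is
\beq\label{kernel}
g(\eta,x)=\int q(\eta+\xi)\,dK_x(\xi)\,,
\eeq
where $K_x$ is a \emph{positive} even measure on $[-x,x]$. Thus $g$ depends only on the values of $q$ in $[v,u]$. Inequalities for $q,q',q''$ on this interval carry over to $g,g_\eta,g_{\eta\eta}$.

The function $\psi=r^{3/2}g$ obeys
\beq
\psi_{xx}-\psi_{\eta\eta}=V\psi\,,\qquad
V=f\Big(\frac{3f}{4r^2}+\frac{3\,\partial_rf}{2r}\Big)=\frac{15}{4x^2}+U(x)\,.
\eeq
Here $V>0$ outside the horizon, and $U$ is bounded for bounded $x$. Evolve in $x$ from the data $\psi=0$, $\psi_x=4\epsilon^{3/2}q$ at $x=\epsilon$. D'Alembert's formula gives
\beq
\psi(\eta,x)=2\epsilon^{3/2}\!\!\int_{|\xi|\le x-\epsilon}\!\!q(\eta+\xi)\,d\xi
+\frac12\int_\epsilon^x\!dx'\,V(x')\!\int_{|\xi|\le x-x'}\!\!\psi(\eta+\xi,x')\,d\xi\,.
\eeq
The iteration of this Volterra equation converges, and each term is the convolution of $q$ with a positive even function supported in $[-x,x]$.

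For $q=e^{s\eta}$ with complex $s$, the problem is an ordinary differential equation. It has solutions $\psi_+\simeq x^{5/2}$ and $\psi_-\simeq x^{-3/2}$, with Wronskian $4$. Our data select $\epsilon^{3/2}[\psi_-(\epsilon)\psi_+-\psi_+(\epsilon)\psi_-]$, which tends to $\psi_+$ as $\epsilon\to0$. The Fourier transforms of the kernels therefore converge, and so the kernels converge weakly to a positive even measure. Fourier superposition gives \eqref{kernel} for compactly supported $q$, and the bounded support of $K_x$ removes this restriction.

The ratio of $g$ to the static solution obeys a wave equation in $x$ with damping coefficient $5/x+O(x)$. The usual energy estimate shows that \eqref{kernel} is the only solution for which this ratio is $C^2$ up to the boundary.

We shall need three further properties.
\begin{enumerate}
\item Integrating \eqref{wave} gives
\beq\label{gx}
r^3g_x=4q+\int_0^x r^3g_{\eta\eta}\,dx'\,.
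\eeq

\item For $q=e^{s\eta}$ with $s\ge0$ we have $g=e^{s\eta}\phi_s(x)$, where $\phi_s=\int e^{s\xi}dK_x>0$. The total mass of $K_x$ is $\phi_0=4\int_0^xr^{-3}dx'$. Inserting a power series into \eqref{wave} gives $\phi_s=r^{-4}[1+(s^2-8k)/(12r^2)+\cdots]$, so that
\beq\label{Msmall}
M_s\equiv D\phi_s=1+\frac{s^2+4k}{12}\,x^2+O(x^4)\,.
\eeq
The function $r^{3/2}\phi_s$ is positive and increasing, and $V$ decays exponentially. Hence for $s>0$ and $x\to\infty$,
\beq\label{Mlarge}
\phi_s\asymp e^{sx}\,,\qquad \phi_s'/\phi_s\to s\,,\qquad M_s\asymp e^{(s-2\kappa)x}\,.
\eeq

\item For bounded $x$,
\beq\label{edge}
dK_x=\frac{8}{3\pi}\,(rx)^{-3/2}(x^2-\xi^2)^{3/2}\,\big[1+O(x^2-\xi^2)\big]\,d\xi\,.
\eeq
For $U=0$ the bracket equals one, by Poisson's integral for the Bessel function $I_2$. For constant $U=U_0$ one shifts $s^2\to s^2+U_0$. The integrals $F_\gamma=\int_{-x}^xe^{s\xi}(x^2-\xi^2)^\gamma d\xi$ obey $dF_\gamma/d(s^2)=F_{\gamma+1}/(4\gamma+4)$, so the bracket becomes
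\[
\sum_{j\ge0}\frac{[U_0(x^2-\xi^2)/4]^j}{j!\,(5/2)_j}\,.
\]
For general $U$, expand in powers of $U$ about the potential $15/(4x^2)$, whose Green function is positive by the iteration above. Each term is dominated by the corresponding term for $U_0=\sup|U|$. This proves \eqref{edge}.
\end{enumerate}

\section{The Wilson Loop Beyond the Adiabatic Approximation}\label{wl}

\subsection{Vanishing or Diluting Condensate}\label{stat}

Let $q\ge0$ be constant, so that $Q=q/a^4$ and $g=q\phi_0$. This includes the dilaton of \cite{EGMP} and the constant dilaton of \cite{GN,GMT}. It also includes the case $Q=0$ of \cite{EGM}, for which \eqref{old} was claimed as well.

The string frame metric is now static in $\eta$. For comoving quarks, the extrema of
\beq\label{E}
E=\frac{1}{2\pi\alpha'}\int\sqrt{1+q\phi_0}\,\sqrt{dr^2+D\,d\chi^2}
\eeq
are therefore exact world sheets. Here $\chi$ is the comoving distance along the geodesic joining the quarks.

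The scale factor enters only through the cutoff $r_{\max}=a\varrho_{\max}+O(1/\varrho_{\max})$. The divergence $\int r_{\max}d\eta$ equals the FRW mass counterterm $\varrho_{\max}\int dt$, up to terms that vanish as the cutoff is removed. The conformal anomaly thus plays no role. Let $V_0$ be the least renormalised value of \eqref{E} at given comoving separation. The action is $-\int V_0\,d\eta$, so the potential at proper distance $L$ is exactly
\beq\label{V}
V_{q\bar q}(L,t)=\frac{1}{a(t)}\,V_0\Big(\frac{L}{a(t)}\Big)\,.
\eeq
For $q=0$, $V_0$ is the screened potential of \cite{screen,LL}. For any $q$ it is bounded above by the energy of two radial strings. This energy is finite, because $\phi_0$ diverges only logarithmically at $r_h$. There is consequently no area law at any time, and whether a comoving pair is bound does not depend on $t$.

The origin of \eqref{old} can be seen directly. For constant $\lambda<0$ and $C\ge0$, the metric of \cite{EGM} has
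\beq
r^2=a^2\Big[\varrho^2+\frac{|\lambda|}{2}+\Big(\frac{\lambda^2}{16}+\frac{C}{4a^4}\Big)\frac1{\varrho^2}\Big]\,.
\eeq
At fixed $t$ this is smallest at $\varrho^4=\lambda^2/16+C/(4a^4)$. Its value there is $\frac12(|\lambda|a^2+\sqrt{\lambda^2a^4+4C})$, which is at most $r_h^2$ since $|\lambda|a^2\le1$. The confining minimum of \cite{EGM} lies at least as deep, at $\varrho_*^4=\lambda^2/16-C/(4a^4)$. The frozen string therefore meets the horizon of \eqref{bh} on its way to that minimum.

\subsection{Long Flux Tubes in Real Time}

For time-dependent $q$ there is no static potential. The area law, however, concerns only the term in the action that is linear in the length of the string. This term comes from the long straight middle part, from which \cite{EGM} also read off the tension. We let this part move.

We call a world sheet $x=x(\eta)$, extended along $\chi$, a \emph{flux tube}. By causality it coincides with the middle of a finite string having the same initial data there, until signals from the ends arrive. Its action is
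\beq
S_{NG}=-\frac{1}{2\pi\alpha'}\int d\chi\int d\tau\,,\qquad d\tau^2=n^2(d\eta^2-dx^2)\,,\qquad n^2=D\,(1+g)\,.
\eeq
The ansatz is fixed by symmetry, so timelike geodesics of this two-dimensional metric solve the full Nambu-Goto equations. With $x'=\tanh\theta$, the geodesic equation is
\beq\label{geo}
\theta'=B-A\tanh\theta\,,\qquad A=\partial_\eta\ln n\,,\qquad B=-\partial_x\ln n\,.
\eeq
In terms of $\mu=g/(1+g)$,
\beq\label{AB}
A=\frac{\mu}{2}\,\frac{g_\eta}{g}\,,\qquad
B=(1-\mu)\Big(2r+\frac kr\Big)-\frac\mu2\,\partial_x\ln(Dg)\,.
\eeq
For the energy per length $\varepsilon=n\cosh\theta$ and for $\sigma=d\tau/du=ne^{-\theta}$, eq.~\eqref{geo} gives
\beq\label{ids}
(\ln\varepsilon)'=\frac{A}{\cosh^2\theta}\,,\qquad \frac{d\ln\sigma}{du}=A-B\,,\qquad \sigma\ge\frac{n^2}{2\varepsilon}\,.
\eeq
Since $n\le\varepsilon$, a tube cannot reach the boundary while $q$ is regular.

To each point of the tube we assign the boundary time $u$ at which it becomes visible. This choice does not depend on bulk coordinates. In terms of proper time and length on the boundary, the action is then $-\int\Sigma\,dt\,dL$, with the tension
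\beq\label{Sigma}
\Sigma=\frac{\sigma}{2\pi\alpha'\,a(u)^2}\,.
\eeq
For a tube at rest in a static background this is the usual string tension. We say that a tube \emph{melts} if it crosses the horizon. It \emph{confines} if it does not melt and $\Sigma$ stays bounded away from zero at late times. Different tubes correspond to different initial states of the colour flux.

\section{Dark Radiation, Expansion and Quark Confinement}\label{main}

From now on $Q>0$ is constant. Then $q=Qa^4$ and $\Sigma\propto\sigma/\sqrt{q(u)}$.

\subsection{The Oscillating Universe}\label{osc}

For $\lambda<0$ and $k=-1$, one cycle is $a=1/(\sqrt{|\lambda|}\cosh\eta)$. Thus $q$, $|q'|$ and $|q''|$ are bounded by $ce^{-4\eta}$. By \eqref{kernel}, the functions $g$, $|g_\eta|$ and $|g_{\eta\eta}|$ are bounded by $ce^{-4\eta}\phi_4$. Eq.~\eqref{gx} then gives $|g_x|\le ce^{-4\eta}\phi_4'$. By \eqref{Mlarge}, all four are $O(e^{-4v})$ uniformly in $x$.

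Suppose that $v\to\infty$ along a tube. Then $A\to0$ and $B=2r-1/r+o(1)\ge\kappa+o(1)$, so eventually $\theta'\ge\kappa/2$. But then $v'=1-\tanh\theta$ is integrable, which is a contradiction. Hence $v$ stays bounded, and \emph{every tube melts}. A large condensate may delay the fall, but cannot prevent it.

\subsection{Linear Expansion}\label{lin}

Let $a=\nu t$, with any $k$. The Milne universe, which is the case $\lambda=0$, $k=-1$ of \cite{EGM}, has $\nu=1$. Now $q=q_0e^{s\eta}$ with $s=4\nu$, and
\beq
n^2=D+q_0e^{s\eta}M_s(x)\,,\qquad A=\frac{s\mu}{2}\,,\qquad \frac{s}{2\kappa}=\frac{H}{\pi T}\,.
\eeq
By \eqref{ids}, ${\cal E}=\varepsilon^2e^{-s\eta}$ cannot increase. If ${\cal E}_0$ is its initial value, then at all later times
\beq\label{barrier}
q_0M_s(x)\le{\cal E}_0\,,\qquad \sigma\ge\frac{q_0M_s(x)}{2\sqrt{{\cal E}_0}}\,e^{s\eta/2}\,.
\eeq
Any tube along which $x=u-\eta$ stays bounded therefore confines.

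For $H>\pi T$ we have $M_s\to\infty$ at the horizon, by \eqref{Mlarge}. The first inequality in \eqref{barrier} bounds $x$, so \emph{every tube confines}, although a horizon is present.

Next let $H<\pi T$, and consider early times. By \eqref{AB}, $B$ is a convex combination of $2r+k/r$ and $-M_s'/(2M_s)$. The latter tends to $\kappa-s/2>0$. Hence there are $\beta>0$ and $x_2$ such that $B\ge\beta$ for $x\ge x_2$ and all $\eta$. For $x\le x_2$ we have $\mu\to0$ uniformly as $\eta\to-\infty$. Decreasing $\beta$ if necessary, we get $B\ge\beta$ there too, before some time $\eta_1$.

A tube released with $\theta=0$ obeys $\theta'\ge\beta-(s/2)\tanh\theta$ as long as $B\ge\beta$. It thus passes $x_2$ within a time $\Delta$ that is independent of its starting point. If it is released before $\eta_1-\Delta$, it never returns and $x\to\infty$. Then $g\asymp e^{su}$, so $\mu\to1$ and $A-B\to s-\kappa$. Eqs.~\eqref{ids} and \eqref{Sigma} give
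\beq\label{decay}
\Sigma=e^{(s/2-\kappa+o(1))u}=t^{\,2-2\pi T/H+o(1)}\to0\,.
\eeq

At late times the outcome is different, provided $4\nu^2+k>0$. This holds in the flat and Milne universes. By \eqref{Msmall} we can choose $x_0<x_1$ with $M_s(x_0)<M_s(x_1)$. A tube released at rest at $(\eta_0,x_0)$ has
\beq
{\cal E}_0=D(x_0)e^{-s\eta_0}+q_0M_s(x_0)<q_0M_s(x_1)
\eeq
for all sufficiently large $\eta_0$. It never reaches $x_1$, and so it confines.

There are thus times $t_1\le t_2$ such that no tube released at rest before $t_1$ confines, while confining tubes can be released at any time after $t_2$. A shift of $\eta$ only rescales $Q$, so both times scale as $Q^{-1/4}$.

In the Milne universe, $H=\pi T$ means $\kappa=2$. This gives $r_h=(1+\sqrt3)/2$ and
\beq\label{Cstar}
C_*=r_h^2(r_h^2-1)=\frac{3+2\sqrt3}{4}\,.
\eeq

\subsection{Decelerated Expansion}\label{dec}

Let $k=0$ and $-1/3<w\le1$. Then $a\propto\eta^p$ and $q=q_0\eta^{4p}$, with $p=2/(1+3w)\ge1/2$. Tubes lie in the causal future of the big bang, $x<\eta$.

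\paragraph{A tube that does not melt approaches the boundary.}
Since $q$ is convex and $K_x$ is even, $g\ge q\phi_0$. Since $q'$ and $q''$ are nondecreasing, $g_\eta\le q'(2\eta)\phi_0$ and $g_{\eta\eta}\le q''(2\eta)\phi_0$. Put $J=r^{-3}\int_0^xr^3\phi_0\,dx'$. The ratio $J/(x\phi_0)$ tends to $1/2$ for both small and large $x$, so it is bounded. Eqs.~\eqref{gx} and \eqref{AB} now give
\beq
0\le A\le\frac c\eta\,,\qquad B\ge2r(1-\mu)+\mu\Big(b(x)-\frac c\eta\Big)\,,\qquad b=-\frac{M_0'}{2M_0}\,.
\eeq
Here $\phi_0=-C^{-1}\ln(1-C/r^4)$, so that
\beq
M_0=1-\sum_{j\ge1}\frac{(C/r^4)^j}{j(j+1)}\,.
\eeq
Thus $b>0$, with $b\simeq Cx^3$ at the boundary and $b\to\kappa$ at the horizon.

For each $\delta>0$ it follows that $\theta'\ge c>0$ in the region $x\ge\delta$ at late times. A tube in this region with $\theta\ge0$ stays there and melts, as in section~\ref{osc}. A tube that does not melt can therefore neither enter this region at late times nor remain in it. It must have $x\to0$.

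\paragraph{Motion near the boundary.}
For $x\to0$ and $\eta\to\infty$ we have $g_{\eta\eta}\simeq q''x^4$. Eq.~\eqref{gx} gives $g_x-q\phi_0'\simeq q''x^5/2$ and $g-q\phi_0\simeq q''x^6/12$. Hence $\partial_x\ln(g/\phi_0)\simeq q''x/(6q)$. Using $1-\mu=\mu/g$, we obtain
\beq\label{Bsmall}
\eta A\simeq2p\mu\,,\qquad \frac{\eta^2B}{x}\simeq\mu\Big[m-\frac{p(4p-1)}3\Big]\,,\qquad
m=\frac{2\eta^2}{qx^6}+C\eta^2x^2\,,
\eeq
where each term is correct up to a factor $1+o(1)$. The first term of $m$ is the repulsion from the boundary, and the second is the attraction of the black hole. The negative term comes from the growth of $q$ and pulls the tube outwards. It is absent in the adiabatic approximation.

Define $Y=-\eta x'/x$, and let a dot denote $\eta\,d/d\eta$. Eq.~\eqref{geo} is equivalent to
\beq
\dot Y=Y^2+Y-\Big(1-\frac{x^2Y^2}{\eta^2}\Big)\Big(\frac{\eta^2B}{x}+\eta AY\Big)\,.
\eeq
Note that $\mu m\ge(1-\mu)\eta^2/x^2$. So $1-\mu$ is negligible compared with $\mu m$, and $\mu\to1$ wherever $\mu m$ is bounded. In particular $\liminf\mu m=\liminf m$. For bounded $Y$ we thus have
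\beq\label{Y}
\dot Y=F(Y)-(1+o(1))\,\mu m+o(1)\,,\qquad F(Y)=Y^2-(2p-1)Y+\frac{p(4p-1)}3\,.
\eeq
The minimum of $m$ over $x$ is
\beq
m_{\min}=\frac43\Big(\frac{6C^3}{q_0}\Big)^{1/4}\eta^{2-p}\,.
\eeq
For $p=2$ it exceeds $F(1)=8/3$ precisely when $q_0<3C^3/8$.

\paragraph{All tubes melt for $p<2$, and for $p=2$ with $q_0<3C^3/8$.}
Suppose that $x\to0$. By \eqref{Y} there is a $\delta>0$ such that $\dot Y\le-\delta$ at late times whenever $|Y-1|\le\delta$. Hence $Y$ eventually stays on one side of this interval.

If $Y<1-\delta$, then $x\eta\to\infty$ and $m\to\infty$. Now $\dot Y\le-1$ for $0\le Y\le1$, so $Y$ becomes and stays negative. This contradicts $x\to0$.

If $Y>1+\delta$, then $x\le c\eta^{-1-\delta}$. The first term of $m$ diverges, and \eqref{Bsmall} gives
\beq
B\ge\frac{1}{x(1+g)}\ge c\,\eta^{-3}\,.
\eeq
Since $\theta<0$, we have $\theta'\ge B$. So $\theta$ increases, and its limit is zero because $x$ stays positive. Eventually $x''\ge B/2$, and integrating twice from infinity gives $x\ge c/\eta$. This is again a contradiction.

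\paragraph{Confining tubes exist for $p>2$, and for $p=2$ with $q_0>3C^3/8$.}
Put $\alpha=(2p-1)/3\ge1$ and $X=x\eta^\alpha$. Uniformly on compact sets of $(X,Y)$ with $X>0$,
\beq
\dot X=(\alpha-Y)X\,,\qquad \dot Y=F(Y)-m_\infty(X)+o(1)\,.
\eeq
Here $m_\infty=2/(q_0X^6)$ for $p>2$, and $m_\infty=2/(q_0X^6)+CX^2$ for $p=2$. Under the stated conditions, the equation
\beq
m_\infty(X_*)=F(\alpha)=(4p^2+5p-2)/9
\eeq
has a root with $m_\infty'(X_*)<0$. The Jacobian of the limiting system at $(X_*,\alpha)$ has trace $-\alpha<0$ and determinant $-X_*m_\infty'(X_*)>0$. This fixed point therefore has a strict quadratic Lyapunov function. At late times a small sublevel set is invariant also for the full system, and all solutions in it converge to the fixed point.

Along these tubes $\theta\to0$, $n^2/q\to1$ and $u/\eta\to1$. Hence
\beq\label{limit}
\Sigma\to\frac{\sqrt Q}{2\pi\alpha'}\,,
\eeq
which is the flat space tension of \cite{LT}.

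For $p=2$ we have $\eta=2/(aH)$ and $q_0=Qa^{12}H^8/256$. The threshold $q_0=3C^3/8$ becomes
\beq\label{dust}
QH^8=96\,(\pi T)^{12}\,.
\eeq
Both sides scale as $a^{-12}$, so the condition is independent of time. At the threshold the stable fixed point merges with an unstable one.

\subsection{Accelerated Expansion}\label{acc}

Let $k=0$ and $-1\le w<-1/3$. Conformal time now ends at $\eta=0$, and $q=q_0|\eta|^{-4P}$ with $P=-2/(1+3w)\ge1$. We allow relative corrections $O(\eta^2)$ in $q$, $q'$ and $q''$. The case $P=1$ then also covers de Sitter space with $k=\pm1$. Along any tube, $v$ is bounded below and $u\to0^-$.

Introduce the conformal coordinates
\beq
u=-e^{-\bar\eta-\rho}\,,\qquad v=-e^{-\bar\eta+\rho}\,,\qquad \bar n=e^{-\bar\eta}n\,.
\eeq
Eq.~\eqref{geo} and the energy identity in \eqref{ids} hold in these coordinates for the corresponding quantities $\bar\theta,\bar A,\bar B,\bar\varepsilon$. With $\ell=-\ln|u|$, the tension is asymptotically proportional to
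\beq\label{S}
S=\sigma|u|^{2P}=\bar n\,e^{-\bar\theta}e^{-(2P-1)\ell}\,,
\eeq
and
\beq\label{G}
-\frac{d\ln S}{d\ell}=G\equiv2P-|u|(A-B)=2P-1-\bar A+\bar B\,,\qquad
\frac{d\rho}{d\ell}=\frac{1-e^{-2\bar\theta}}2\,.
\eeq

\paragraph{The background at bounded $\rho$.}
Insert the leading term of \eqref{edge} into \eqref{kernel} and expand in $x/|\eta|=\tanh\rho$. This gives $g=q\,x^4\,{}_2F_1(2P,2P+\frac12;3;\tanh^2\rho)$. By Pfaff's transformation,
\beq
g=q_0\,x^4e^{4P\bar\eta}\,W(\rho)\,,\qquad W={}_2F_1\big(2P,\tfrac52-2P;3;-\sinh^2\rho\big)\,,
\eeq
\beq\label{Wp}
W'=\frac{P(4P-5)}3\,\frac{\sinh2\rho}{\cosh^{4P+2}\rho}\;{}_2F_1\big(2P+1,2P+\tfrac12;4;\tanh^2\rho\big)\,.
\eeq
The last series has positive terms, so $W'$ has the sign of $P-5/4$.

The integrands for $g$, $g_\eta$ and $g_x$ in \eqref{kernel} and \eqref{gx} are all positive. By \eqref{edge}, each of these functions therefore has only relative corrections $O(e^{-2\bar\eta})$ at bounded $\rho$. We obtain
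\begin{align}
\bar n^2&=e^{(4P-2)\bar\eta}\Big[q_0W+\frac{e^{-(4P-4)\bar\eta}}{\sinh^4\rho}\Big]\big(1+O(e^{-2\bar\eta})\big)\,,\label{nbar}\\
\bar A&=1+(2P-2)\mu+O(e^{-2\bar\eta})\,,\label{Abar}\\
\bar B&=\big[2(1-\mu)+O(e^{-2\bar\eta})\big]\coth\rho-\mu\,\frac{W'}{2W}\,.\label{Bbar}
\end{align}

\paragraph{The background at large $\rho$.}
When $u\to0$ and $u/v\to0$, the integral \eqref{kernel} is dominated by $x-\xi=O(|u|)$, because $4P>5/2$. The correction in \eqref{edge} vanishes there. Rescaling $x-\xi$ by $|u|$ gives $g\simeq c\,r^{-3/2}|u|^{5/2-4P}$, which diverges. In the same way, $g_\eta$ and $g_{\eta\eta}$ are asymptotic to the $u$-derivatives of this expression at fixed $r$. The integral in \eqref{gx} is dominated by its upper end, so $g_x\simeq g_\eta$. Since also $|u|r\to0$, we find
\beq\label{Glim}
G\to\tfrac52-2P\,,
\eeq
uniformly for $v$ bounded below.

\paragraph{Confining tubes exist for $P\ge5/4$.}
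Release a tube with $\bar\theta=0$ at $\rho=1$ at a late time $\bar\eta_0$, and first let $P>5/4$. While $\rho\le2$, eq.~\eqref{Abar} shows that $\bar\varepsilon^2e^{-(4P-2)\bar\eta}$ grows by at most a factor $1+O(e^{-2\bar\eta_0})$. Its initial value is close to $q_0W(1)<q_0W(2)$. By \eqref{nbar} the tube never reaches $\rho=2$. The inequality $\bar ne^{-\bar\theta}\ge\bar n^2/(2\bar\varepsilon)$ then bounds $S$ from below.

For $P=5/4$ we have $W=1$. On $1/2\le\rho\le2$ at late times, $\bar B=O(e^{-\bar\eta})$ and $\bar A\ge1$. The geodesic equation gives $|\bar\theta|+\int|\tanh\bar\theta|\,d\bar\eta\le ce^{-\bar\eta_0}$. The tube stays near $\rho=1$ with small $\bar\theta$, and again it confines.

\paragraph{No tube confines for $P<5/4$.}
At bounded $\rho$ we now have $g\le ce^{\bar\eta}$. Hence $1-\mu\ge ce^{-\bar\eta}$, which dominates the errors in \eqref{Abar} and \eqref{Bbar}. At late times both $\bar B$ and $G$ are therefore at least
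\beq\label{lower}
(1-\mu)\coth\rho+\mu\,|W'|/(2W)>0\,.
\eeq
Together with \eqref{Glim}, this shows that $S$ eventually decreases. It also shows that $G\ge c$ on $\rho\ge\delta$, for each $\delta>0$.

Suppose that $S$ had a positive limit. The tube would spend only a finite amount of $\ell$ in each region $\rho\ge\delta$. Since $d\rho/d\ell\le1/2$, this implies $\rho\to0$. As $\bar B>0$, the condition $\bar\theta\ge0$ is preserved once it holds, so $\bar\theta$ must stay negative. With $\bar A\ge1-o(1)$, the geodesic equation then makes $\bar\theta$, and hence $\rho$, of order $O(e^{-\bar\eta/2})$. It follows that $g\le ce^{(4P-4)\bar\eta}\rho^4\to0$. By \eqref{lower} we get $\bar B\to\infty$, which forces $\bar\theta$ to become positive. This contradiction shows that $S\to0$.

By \eqref{S} and \eqref{nbar}, $e^{-\bar\theta}\le cS$ at bounded $\rho$. So $d\rho/d\ell\to1/2$ there, and $\rho\to\infty$. Eq.~\eqref{Glim} now gives, for every tube,
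\beq\label{rate}
\Sigma=|u|^{5/2-2P+o(1)}=a^{(13+15w)/4+o(1)}\,.
\eeq
The threshold $P=5/4$ is $w=-13/15$. In de Sitter space the tension falls as $a^{-1/2+o(1)}$, for all $k$, $C$ and $Q$.

\subsection{Classification of Real-Time (De)confinement}

For a flat universe with $C>0$ and constant $Q>0$, the results are as follows.
\begin{center}
\begin{tabular}{l|l}
Expansion & Late-time behaviour of flux tubes\\ \hline
$-1\le w<-13/15$ & none confines; $\Sigma$ decays as in \eqref{rate}\\
$-13/15\le w<-1/3$ & confining tubes exist\\
$w=-1/3$, $H>\pi T$ & all confine\\
$w=-1/3$, $H<\pi T$ & confining tubes exist; others obey \eqref{decay}\\
$-1/3<w<0$ & confining tubes exist, with tension \eqref{limit}\\
$w=0$, $QH^8>96(\pi T)^{12}$ & confining tubes exist, with tension \eqref{limit}\\
$w=0$, $QH^8<96(\pi T)^{12}$ & all melt\\
$0<w\le1$ & all melt
\end{tabular}
\end{center}
For the time-dependent universes with constant $\lambda$, the criterion \eqref{old} is replaced by three statements.
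\begin{enumerate}
\item Positive $\lambda$: no tube confines. This agrees with \cite{GIN,EGM}, and \eqref{rate} gives the rate at which the tension is lost.
\item Vanishing $\lambda$, $k=-1$: all tubes confine for $C<C_*$, with $C_*$ given in \eqref{Cstar}. For $C>C_*$ the universe passes from deconfinement to confinement, in the sense of section~\ref{lin}.
\item Negative $\lambda$: all tubes melt, on both sides of the value $C=1/4$.
\end{enumerate}

\section{Summary and Discussions}\label{sum}

We have solved the dilaton equation exactly in the FRW backgrounds of \cite{EGM}, for arbitrary scale factor, and followed strings in them in real time. With a vanishing or diluting condensate, the expansion only rescales the static potential. With a constant condensate, a flat universe supports confinement in the window $-13/15\le w<0$, and at $w=0$ above the threshold \eqref{dust}. This provides (de)confinement transitions at $k=0$, as sought in \cite{EGMP}. In flat de Sitter space, the case singled out there, neither type of condensate confines once dark radiation is present.

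The two ends of the window have different origins. If the expansion is too slow, the outward pull in \eqref{Bsmall} loses against the black hole. If it is too fast, the confining wall itself disappears, as the sign of \eqref{Wp} shows. In between, the dilaton holds the string outside the horizon. The presence of a horizon therefore does not decide the question of confinement in a time-dependent state.

Our results concern classical strings, and in section~\ref{main} the limit of large length is taken before that of late time. Where only some tubes confine, they may decay by tunnelling, which we have not computed. A constant condensate is a choice of state. As in \cite{LT,EGM}, the axion is Wick rotated and the dilaton can grow without bound in the infrared, so the supergravity limit is understood to be taken first. We have not decided what happens exactly at the threshold \eqref{dust}, whether all tubes confine at $H=\pi T$, or whether the times $t_1$ and $t_2$ of section~\ref{lin} can be chosen equal.

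\end{document}
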